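\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uh}{\underline{h}}
\newcommand{\ug}{\underline{g}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\cid}{cid}
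\DeclareMathOperator{\HH}{H}

\begin{document}

\title[Koszul homology and vanishing of Tor]{Generators of Koszul homology and vanishing of Tor for modules of finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been conjectured that the first Koszul homology of $n$ elements in the maximal ideal of an Artinian local ring needs at least $n$ generators, and that so does $(I\cap J)/IJ$ for $\fm$-primary ideals $I$ and $J$ of an $n$-dimensional regular local ring. We disprove both conjectures. For Koszul homology the best lower bound is two, for every $n\geq 2$. We also construct, in every positive dimension, a complete intersection domain of codimension six with nonzero modules $M$ and $N$ of finite length such that $\Ext^1_R(M,N)=0$, and a complete intersection domain with $\fm$-primary ideals such that $I\cap J=IJ$.
\end{abstract}

\maketitle

\section{Introduction}

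Consider nonzero finitely generated modules $M$ and $N$ over a local ring $(R,\fm)$, and suppose that $M\otimes_RN$ has finite length. The module $\Tor_1^R(M,N)$ measures the excess in the intersection of $M$ and $N$, so one expects it to be nonzero whenever the two modules are too small to meet properly:
\begin{equation}\label{star}\tag{$*$}
\Tor_1^R(M,N)=0\quad\Longrightarrow\quad \dim(M)+\dim(N)\geq \dim(R).
\end{equation}
Over a complete intersection, the vanishing of $\Tor_i^R(M,N)$ for \emph{all} $i\geq 1$ gives the depth formula $\depth(M)+\depth(N)=\dim(R)$ \cite[2.5]{HW}. Hence (\ref{star}) holds over regular local rings, by the rigidity theorem of Auslander \cite{Au} and Lichtenbaum \cite{Li}. It also holds over hypersurfaces containing a field: if the inequality fails, then Hochster's theta function vanishes \cite{Ho}, and the pair $(M,N)$ is rigid by a theorem of Dao \cite[Section 2]{Da}. For arbitrary rings rigidity fails, even for modules of finite projective dimension \cite{He}.

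In higher codimension the known results ask for several consecutive vanishing modules, beginning with Murthy's theorem \cite{Mu}. Celikbas and Dao \cite{CD} bounded the number required for $\Ext$ in terms of complexity. For instance, they proved that if $R$ is a one-dimensional Gorenstein domain, $M$ has finite complete intersection dimension and complexity $c\geq 1$, and $\Ext^i_R(M,N)=0$ for $1\leq i\leq c$ and some $N\neq 0$, then $M$ is torsion-free \cite[4.13]{CD}. This leaves open whether the vanishing of $\Ext^1$ or $\Tor_1$ alone puts any restriction on the size of the modules.

The question is closely tied to two conjectures of the type of Krull's height theorem, which were studied by Zhang \cite{Zh}. We write $\nu(X)$ for the minimal number of generators of $X$.

\begin{conj}\label{conjTor}
If $I$ and $J$ are $\fm$-primary ideals of a regular local ring $(Q,\fm)$, then $\nu\big((I\cap J)/IJ\big)\geq \dim(Q)$.
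\end{conj}

\begin{conj}\label{conjKos}
If $(A,\fm)$ is an Artinian local ring and $x_1,\dots,x_n\in\fm$, then $\nu\big(\HH_1(x_1,\dots,x_n;A)\big)\geq n$.
\end{conj}

Conjecture \ref{conjKos} follows from Krull's theorem when the $x_j$ generate $\fm$. It holds, with equality, when they generate a quasi-complete intersection ideal \cite[1.2]{AHS}. In general Zhang obtained the lower bound $n+\cid(A)-\cid(A/(x_1,\dots,x_n))$, where $\cid$ is the complete intersection defect.

Conjecture \ref{conjTor} would give (\ref{star}) for cyclic modules of finite length over all complete intersections. It would also settle, for two-generated ideals, a problem recalled in \cite[4.15]{CD}: is a torsion-free module $M$ with $\Ext^1_R(M,M)=0$ over a one-dimensional complete intersection domain free? (See Remark \ref{HWrmk}.) This is the case of the Huneke--Wiegand conjecture that remains open after the Gorenstein counterexamples of Christensen, Gerko and Iyengar \cite{CGI} and of Pham \cite{Ph}.

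We show that both conjectures are false, and we determine the correct bound in the second one.

\begin{thm}\label{A}
Let $k$ be a field and let $n\geq 2$. There is an Artinian local $k$-algebra $(A,\fm)$, with elements $x_1,\dots,x_n\in \fm$ that are linearly independent modulo $\fm^2$, such that
$$\nu\big(\HH_1(x_1,\dots,x_n;A)\big)=2.$$
No smaller value occurs for $n$ elements in the maximal ideal of any Artinian local ring.
\end{thm}

\begin{thm}\label{B}
Let $(Q,\fm)$ be a regular local ring of dimension $d$ containing a field. There are $\fm$-primary ideals $I$ and $J$, with $I$ a parameter ideal, such that
$$\nu\big((I\cap J)/IJ\big)=d-\lfloor d/33\rfloor.$$
\end{thm}

The implication (\ref{star}) fails as soon as the codimension is two, and by an arbitrarily large margin. It even fails for two modules of finite length.

\begin{thm}\label{C}
In every characteristic the following hold.
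\begin{enumerate}
\item For each $d\geq 4$ there is a complete intersection $R$ of dimension $d$ and codimension two, with a four-dimensional module $M$ and a module $N\neq 0$ of finite length, such that $\Tor_1^R(M,N)=0$.
\item For each $d\geq 1$ there is a complete intersection domain $R$ of dimension $d$ and codimension six, with an isolated singularity, and with nonzero modules $M$, $N$ and $N'$ of finite length, such that $\cx_R(M)=2$ and
$$\Tor_1^R(M,N)=0=\Ext^1_R(M,N').$$
\item For each $d\geq 1$ there is a complete intersection domain $(R,\fm)$ of dimension $d$, with an isolated singularity, and with $\fm$-primary ideals $I$ and $J$, such that $I\cap J=IJ$.
\end{enumerate}
\end{thm}

Part (2) shows that the bound in \cite[4.13]{CD} is sharp in complexity two. We do not settle the Huneke--Wiegand conjecture for complete intersections; Remark \ref{HWrmk} says what a counterexample would need beyond part (3).

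All the examples come from one explicit module. Multiplication by a nonzero binary form is surjective on the graded dual of $k[u,v]$, so multiplication by the \emph{generic} form has a cokernel of finite length over the polynomial ring in its coefficients. (These are the matrices that present the bundles of Schwarzenberger \cite{Sc}.) We add a nilpotent term to this map, chosen so that every remaining minimal relation comes from one of two equations, however many coefficients there are.

The paper is arranged as follows. Section \ref{Prelim} collects four elementary lemmas. The module is constructed in Section \ref{Module}. In Section \ref{Main} we make it into a ring and prove the three theorems.

\section{Notation and Preliminaries}\label{Prelim}

Rings are commutative and Noetherian, and modules are finitely generated, except for the graded dual $D$ and the module $D\otimes_k\Lambda$ of Section \ref{Module}. The length of a module $X$ is $\lambda(X)$, and $\HH_i(\ux;X)$ is the Koszul homology of a sequence $\ux$ on $X$. The \emph{codimension} of a local ring $(R,\fm)$ is $\nu(\fm)-\dim(R)$. The \emph{complexity} $\cx_R(M)$ is the least integer $c\geq 0$ such that the $i$th Betti number of $M$ is $O(i^{c-1})$. We use throughout the isomorphism
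$$\Tor_1^S(S/I,X)\cong Z(I,X),\qquad\text{where}\quad Z(I,X)=\ker(I\otimes_SX\to X).$$
For $X=S/J$ this module is $(I\cap J)/IJ$.

\begin{lem}\label{change}
Let $I$ be an ideal of a ring $S$, let $X$ be an $S$-module, and let $\uh=h_1,\dots,h_c$ be elements of $I\cap\Ann_S(X)$.
\begin{enumerate}
\item $\Tor_1^{S/(\uh)}(S/I,X)\cong Z(I,X)/\sum_ih_i\otimes X$. This module does not change if elements of $I\cdot\Ann_S(X)$ are added to the $h_i$.
\item If it is zero, then $\Tor_1^{S/(\uh,\ug)}(S/(I,\ug),X)=0$ for every sequence $\ug$ in $\Ann_S(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
The module in (1) is the kernel of $(I/(\uh))\otimes_SX\to X$, and the source of this map is $(I\otimes_SX)/\sum_ih_i\otimes X$. If $h\in I\cdot\Ann_S(X)$, then $h\otimes X=0$ in $I\otimes_SX$. This proves (1). For (2), consider the maps
$$(I/(\uh))\otimes_SX\longrightarrow \big((I,\ug)/(\uh,\ug)\big)\otimes_SX\longrightarrow X.$$
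The first is surjective and the composition is injective, so the second is injective.
\end{proof}

\begin{lem}\label{koszul}
Let $C$ be a ring and $S=C[x_1,\dots,x_n]$ a polynomial ring. Let $f_i=\sum_ja_{ij}x_j$ for $i=1,2$, where $a_{ij}\in C$. Set $R=S/(f_1,f_2)$, and view $C$ as the $R$-module $R/\ux R$.
\begin{enumerate}
\item For an $R$-module $X$, the module $\Tor_1^R(C,X)$ is the quotient of $\HH_1(\ux;X)$ by the submodule generated by the classes of the cycles $(a_{i1}g,\dots,a_{in}g)$, for $g\in X$ and $i=1,2$.
\item Let $G$ be a $C$-module, set $E=G\otimes_CS$, and let $K$ be an $S$-submodule of $E$ containing $f_1E+f_2E$. Then
$$\Tor_1^R(C,E/K)\cong \frac{K\cap \ux E}{\ux K+f_1E+f_2E}.$$
In particular $\Tor_1^R(C,G\otimes_CR)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\ux$ is a regular sequence of $S$, the rule $(g_1,\dots,g_n)\mapsto\sum_jx_j\otimes g_j$ induces an isomorphism $\HH_1(\ux;X)\to Z(\ux S,X)$. It sends the cycle in (1) to $f_i\otimes g$, so (1) follows from Lemma \ref{change}(1).

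In (2) we have $\HH_1(\ux;E)=0$. Hence the connecting map of Koszul homology identifies $\HH_1(\ux;E/K)$ with $(K\cap\ux E)/\ux K$. For $g\in E$ it takes the class of $(a_{ij}g)_j$ to that of $f_ig$. Now apply (1). The last assertion is the case $K=f_1E+f_2E$.
\end{proof}

The next lemma is a case of the positivity of partial Euler characteristics (cf.\ \cite{Li}).

\begin{lem}\label{two}
Let $(A,\fm)$ be an Artinian local ring, and let $\ux=x_1,\dots,x_n$ be elements of $\fm$, with $n\geq 2$. Then $\nu(\HH_1(\ux;A))\geq 2$.
\end{lem}

\begin{proof}
Write $H_i^{(r)}=\HH_i(x_1,\dots,x_r;A)$. For $1\leq r\leq n$ there is an exact sequence
$$0\to H_1^{(r-1)}/x_rH_1^{(r-1)}\to H_1^{(r)}\to (0:_{H_0^{(r-1)}}x_r)\to 0,$$
whose last term has length $\lambda(H_0^{(r)})>0$. Thus $H_1^{(n-1)}\neq 0$, and Nakayama's lemma gives $\lambda(H_1^{(n)})>\lambda(H_0^{(n)})$. So $H_1^{(n)}$ is not cyclic as a module over $H_0^{(n)}=A/\ux A$.
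\end{proof}

We shall use generic coefficients to turn a list of equations into a regular sequence.

\begin{lem}\label{generic}
Let $k$ be a field, $S=k[t_1,\dots,t_r]$ and $\fn=(t_1,\dots,t_r)$. Let $h_1,\dots,h_c\in\fn$ with $c<r$, and let $q\geq 1$. Take indeterminates $s_{il}$, and set
$$k'=k(s_{il}),\qquad Q=k'[t_1,\dots,t_r]_{(t_1,\dots,t_r)},\qquad h_i'=h_i+\sum_{l=1}^rs_{il}t_l^{q}.$$
Then $Q/(\uh')$ is a complete intersection domain of dimension $r-c$ that is regular on its punctured spectrum.
\end{lem}

\begin{proof}
Set $B=S[s_{il}]/(\uh')$. Then $\fn B$ is a prime ideal, and $Q/(\uh')$ is the localization of $B$ at it. Once $t_l$ is inverted, the equations $\uh'$ can be solved for $s_{1l},\dots,s_{cl}$. So they generate an ideal of height $c$, and $B_{t_l}$ is a polynomial ring over $S_{t_l}$. The open sets $\Spec(B_{t_l})$ are therefore regular and irreducible, and any two of them meet. Hence their union $U$ is regular and irreducible.

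The punctured spectrum of $Q/(\uh')$ is a subset of $U$ that is stable under generalization, and it is nonempty because $c<r$. It follows that $Q/(\uh')$ is regular on its punctured spectrum, and that $(\uh')Q$ has a single minimal prime, of height $c$. Thus $\uh'$ is a regular sequence of $Q$. The quotient is Cohen--Macaulay and generically regular, so it is reduced, and hence a domain.
\end{proof}

\section{Binary forms and a module of finite length}\label{Module}

In this section we fix a field $k$ and an integer $n\geq 2$, and we set
$$e=n-1,\qquad m=3e+n(3e+1)-1.$$
Let $P=k[u,v]$ with its standard grading. The monomials $\omega_j=u^{n-j}v^{j-1}$, for $1\leq j\leq n$, form a basis of $P_e$. Let $D=\bigoplus_{i}D_i$, where $D_i=\Hom_k(P_i,k)$. This is a $P$-module under the rule $(p\delta)(p')=\delta(pp')$. Multiplication by a nonzero form of degree $l$ is injective on $P$, and so it maps $D_{i+l}$ \emph{onto} $D_i$ for all $i$.

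The construction depends on the following data.

\begin{dfn}\label{datum}
A \emph{coefficient system} consists of the following.
\begin{enumerate}
\item A finite-dimensional graded $k$-algebra $\Lambda=\bigoplus_{l\geq 0}\Lambda_l$ with $\Lambda_0=k$, and elements $\zeta_1,\zeta_2\in\Lambda_e$ with $(\zeta_1,\zeta_2)^2=0$. We require a set $\mathcal B$ of homogeneous elements of degree at most $2e-2$ such that the elements $\beta$, $\beta\zeta_1$, $\beta\zeta_2$, for $\beta\in\mathcal B$, form a basis of $\Lambda$.
\item A polynomial ring $C=k[\uy]$, and a $k$-algebra map $C\to P\otimes_k\Lambda$ that sends each variable into $\bigoplus_{l>0}P_l\otimes_k\Lambda_l$.
\item Elements $a_{ij}\in(\uy)C$, for $i=1,2$ and $1\leq j\leq n$, such that $a_{ij}$ maps to $\omega_j\zeta_i$.
\end{enumerate}
To these data we attach, as in Lemma \ref{koszul}, the rings $S=C[x_1,\dots,x_n]$ and $R=S/(f_1,f_2)$, where $f_i=\sum_ja_{ij}x_j$.
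\end{dfn}

We need two such systems. The first is the simplest one, and the second has only four variables $\uy$, whatever the value of $n$.

\begin{eg}\label{linear}
Let $\Lambda=k[\zeta_1,\zeta_2]/(\zeta_1,\zeta_2)^2$, with $\deg(\zeta_i)=e$ and $\mathcal B=\{1\}$. Let $C$ be the polynomial ring in $2n$ variables $y_{ij}$, send $y_{ij}$ to $\omega_j\zeta_i$, and take $a_{ij}=y_{ij}$.
\end{eg}

\begin{eg}\label{four}
Let $\Lambda=k[z_1,z_2]/(z_1^e,z_2^e)^2$ with its standard grading, and let $\zeta_i=z_i^e$. For $\mathcal B$ take the monomials in which both exponents are less than $e$. Let $C=k[y_1,y_2,y_3,y_4]$, and send the variables to $uz_1$, $vz_1$, $uz_2$, $vz_2$, respectively. The elements $a_{ij}$ are the coefficients of
$$f_1=\sum_{j=1}^nx_jy_1^{n-j}y_2^{j-1},\qquad f_2=\sum_{j=1}^nx_jy_3^{n-j}y_4^{j-1}.$$
\end{eg}

Fix a coefficient system. The ring $P\otimes_k\Lambda$ acts on $D\otimes_k\Lambda$. For each integer $i$ consider the finite-dimensional subspace
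$$G_i=\bigoplus_{l\geq 0}D_{i-l}\otimes_k\Lambda_l.$$
An element of $P_a\otimes_k\Lambda_l$ maps $G_i$ into $G_{i-a+l}$. Hence each $G_i$ is a $C$-module on which the variables $\uy$ act nilpotently. Set
$$\phi=u^{2e}\zeta_1+v^{2e}\zeta_2.$$
Multiplication gives $C$-linear maps
$$\omega_j,\ \phi\colon G_{m+e}\to G_m,\qquad \zeta_1,\ \zeta_2\colon G_m\to G_{m+e}.$$

\begin{lem}\label{kernel}
The kernel of $\phi\colon G_{m+e}\to G_m$ is $\zeta_1G_m+\zeta_2G_m$.
\end{lem}

\begin{proof}
The basis of $\Lambda$ in Definition \ref{datum} gives a decomposition
$$G_{m+e}=V\oplus\zeta_1G_m\oplus\zeta_2G_m,\qquad V=\bigoplus_{\beta\in\mathcal B}D_{m+e-\deg(\beta)}\otimes\beta.$$
As $\phi\zeta_i=0$, it suffices to show that $\phi$ is injective on $V$. We have
$$\phi\Big(\sum_\beta\delta_\beta\otimes\beta\Big)=\sum_\beta\big(u^{2e}\delta_\beta\otimes\beta\zeta_1+v^{2e}\delta_\beta\otimes\beta\zeta_2\big).$$
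If this is zero, then each functional $\delta_\beta$ vanishes on the monomials divisible by $u^{2e}$ or by $v^{2e}$. Every monomial of degree at least $4e-1$ is of this kind, and $m+e-\deg(\beta)\geq m-e+2\geq 4e-1$. So $\delta_\beta=0$ for all $\beta$.
\end{proof}

\begin{dfn}\label{defL}
Let $F=\sum_jx_j\omega_j$ be the generic binary form of degree $e$. Write $G_i[\ux]=G_i\otimes_CS$. We define an $S$-linear map $\theta$ and an $S$-module $L$ by
$$\theta=F-\phi\colon G_{m+e}[\ux]\longrightarrow G_m[\ux],\qquad L=\coker(\theta).$$
\end{dfn}

\begin{thm}\label{core}
For every coefficient system the following hold.
\begin{enumerate}
\item $L$ is nonzero and finite-dimensional over $k$, and it is annihilated by a power of $(\ux,\uy)$.
\item $f_1L=f_2L=0$, so that $L$ is an $R$-module.
\item $\Tor_1^R(C,L)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Set $E=G_m[\ux]$, and let $K\subseteq E$ be the image of $\theta$.

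(1) The module $L/\ux L=G_m/\phi G_{m+e}$ maps onto $D_m$, so $L\neq 0$. Let $\overline k$ be an algebraic closure of $k$, and evaluate $\theta$ at a nonzero point $\xi\in\overline k^{\,n}$. Filter its source and target by the degree in $\Lambda$. Since $\phi$ raises that degree, the associated graded map is multiplication by the nonzero form $\sum_j\xi_j\omega_j$, which is surjective. The filtrations are finite, so $\theta$ is surjective at $\xi$. Thus the finitely generated $k[\ux]$-module $L$ is supported only at the origin. The variables $\uy$ are already nilpotent on $E$, and (1) follows.

(2) The element $f_i$ acts on $E$ as $F\zeta_i$, and $\phi\zeta_i=0$. Therefore
\begin{equation}\label{key}
f_ig=\theta(\zeta_ig)\qquad\text{for all } g\in E.
\tag{\ref{core}.1}
\end{equation}
In particular $f_iE\subseteq K$.

(3) By Lemma \ref{koszul}(2) we must show that $K\cap\ux E\subseteq\ux K+f_1E+f_2E$. Suppose $\theta(w)\in\ux E$. Write $w=w_0+w_1$, with $w_0\in G_{m+e}$ and $w_1\in\ux\, G_{m+e}[\ux]$. Reducing modulo $\ux$ gives $\phi w_0=0$. By Lemma \ref{kernel} we have $w_0=\zeta_1g_1+\zeta_2g_2$ for some $g_1,g_2\in G_m$. Now (\ref{key}) yields
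$$\theta(w)=f_1g_1+f_2g_2+\theta(w_1),$$
and $\theta(w_1)\in\ux K$.
\end{proof}

To pass from $L$ to a ring we need one more property, and it accounts for our choice of $m$. For $1\leq j\leq n$ set $b_j=j(3e+1)-1$. In the basis of $D_m$ dual to the monomials, let $\delta_j$ be the element dual to $u^{b_j}v^{m-b_j}$. We use the same letter for its image in $L$.

\begin{prop}\label{free}
Take the coefficient system of Example \ref{linear}, and set $\overline C=C/(\uy)^2$.
\begin{enumerate}
\item $(\uy)^2L=0$, and the image of $D_m$ generates $L$ as an $R$-module.
\item The map $\overline C^{\,n}\to L/\ux L$ given by $(c_1,\dots,c_n)\mapsto\sum_jc_j\delta_j$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
Here $G_m=D_m\oplus D_{m-e}\zeta_1\oplus D_{m-e}\zeta_2$. It is annihilated by $(\uy)^2$, and $y_{i1}D_m=D_{m-e}\zeta_i$. This proves (1).

For (2), we first observe that the map
\begin{equation}\label{blocks}
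(P_{3e})^n\longrightarrow D_{m-3e},\qquad (p_1,\dots,p_n)\mapsto\sum_jp_j\delta_j,
\tag{\ref{free}.1}
\end{equation}
is injective. Indeed, $b_j\geq 3e$ and $m-b_j\geq 3e$. So, for $0\leq a\leq 3e$, the element $u^av^{3e-a}\delta_j$ is dual to the monomial of degree $m-3e$ in which $u$ has exponent $b_j-a$. These exponents are distinct for distinct pairs $(j,a)$.

The map $C\to P\otimes_k\Lambda$ identifies $\overline C$ with $k\oplus P_e\zeta_1\oplus P_e\zeta_2$. Write $c_j=\gamma_j+p_j\zeta_1+q_j\zeta_2$ accordingly, and suppose $\sum_jc_j\delta_j\in\phi G_{m+e}=\phi D_{m+e}$. Then there is $\varepsilon\in D_{m+e}$ with
$$\sum_j\gamma_j\delta_j=0,\qquad \sum_jp_j\delta_j=u^{2e}\varepsilon,\qquad\sum_jq_j\delta_j=v^{2e}\varepsilon.$$
The first equation gives $\gamma_j=0$ for all $j$. The other two give $\sum_j(v^{2e}p_j-u^{2e}q_j)\delta_j=0$, so that $v^{2e}p_j=u^{2e}q_j$ by the injectivity of (\ref{blocks}). As $p_j$ and $q_j$ have degree $e<2e$, both are zero.
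\end{proof}

\section{Generators and Vanishing Results}\label{Main}

We begin with Koszul homology. Theorem \ref{A} follows from Lemma \ref{two} and the next result.

\begin{thm}\label{ring}
Let $k$ be a field, let $n\geq 2$, and let $C$ and $R$ be the rings attached to Example \ref{linear}. There is an $R$-algebra $A$ with the following properties.
\begin{enumerate}
\item $A$ is an Artinian local ring with residue field $k$. As a $k$-algebra it is generated by $\ux$, $\uy$ and $3n^2-3$ further elements, all of which lie in its maximal ideal $\fm$.
\item The elements $x_1,\dots,x_n$ are linearly independent in $\fm/\fm^2$.
\item $\HH_1(\ux;A)$ is generated by the classes of the two cycles $(y_{i1},\dots,y_{in})$, $i=1,2$.
\end{enumerate}
\end{thm}

\begin{proof}
Set $T=R/(\uy)^2R=\overline C\otimes_CR$. By Proposition \ref{free}(1), $L$ is a $T$-module, so we may form the trivial extension $B=T\ltimes L$. As an $R$-module, $B=T\oplus L$. Hence Lemma \ref{koszul}(2) and Theorem \ref{core}(3) give $\Tor_1^R(C,B)=0$. Choose $q\geq 2$ with $(\ux)^qL=0$, and define
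$$\rho_j=(x_j^q,-\delta_j)\in B,\qquad H=(\rho_1,\dots,\rho_n)B,\qquad A=B/H.$$

(1) and (2). The $k$-algebra $B$ is generated by $\ux$, $\uy$ and the $m+1$ elements of the dual basis of $D_m$. In $A$ we have $\delta_j=x_j^q$, so the $n$ generators $\delta_j$ can be omitted. This leaves $m+1-n=3n^2-3$ basis elements. All the generators are nilpotent in $A$, since $(\uy)^2=0$, $L^2=0$ and $x_j^{2q}=0$. Sending $\uy$ and $L$ to zero defines a surjection $A\to k[\ux]/(\ux)^2$. Thus $A\neq 0$, and both assertions follow.

(3) We have $L\rho_j=0$, so the $\rho_j$ generate $H$ as a $T$-module. Since $T/\ux T=\overline C$, they define a surjection $\overline C^{\,n}\to H/\ux H$. Its composition with the natural map
$$\iota\colon H/\ux H\longrightarrow B/\ux B=\overline C\oplus L/\ux L$$
sends $(c_1,\dots,c_n)$ to $(0,-\sum_jc_j\delta_j)$. This composition is injective by Proposition \ref{free}(2), and therefore $\iota$ is injective. The exact sequence
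$$0=\Tor_1^R(C,B)\longrightarrow\Tor_1^R(C,A)\longrightarrow H/\ux H\stackrel{\iota}{\longrightarrow}B/\ux B$$
now shows that $\Tor_1^R(C,A)=0$. By Lemma \ref{koszul}(1), this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $k$ be a field contained in $Q$. A regular system of parameters of $Q$ defines a flat local map $k[t_1,\dots,t_d]_{(t_1,\dots,t_d)}\to Q$ under which the maximal ideal extends to $\fm$. Such a map preserves intersections and products of ideals, parameter ideals, and minimal numbers of generators. So we may assume $Q=k[t_1,\dots,t_d]_{(t_1,\dots,t_d)}$.

Let $A$ be the algebra of Theorem \ref{ring} for $n=3$. It has $3+6+24=33$ generators. Set $s=\lfloor d/33\rfloor$, let $A'$ be the tensor product over $k$ of $s$ copies of $A$, and let $\ux'$ be the sequence of length $3s$ formed by the copies of $\ux$. By the K\"unneth formula, $\HH_1(\ux';A')$ is a direct sum of $s$ modules, each a tensor product of $\HH_1(\ux;A)$ and $s-1$ copies of $A/\ux A$. Hence $\nu(\HH_1(\ux';A'))=2s$.

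Write $A'=Q/J$, where $t_1,\dots,t_{3s}$ map to $\ux'$ and the other variables map to the remaining generators or to zero. Choose $q$ with $\fm^q\subseteq J$, and set
$$I=(t_1,\dots,t_{3s},t_{3s+1}^q,\dots,t_d^q).$$
The Koszul complex on these generators resolves $Q/I$, and the last $d-3s$ of them annihilate $A'$. Therefore
$$(I\cap J)/IJ\cong\Tor_1^Q(Q/I,A')\cong\HH_1(\ux';A')\oplus(A'/\ux'A')^{d-3s}.$$
This module is minimally generated by $2s+(d-3s)=d-s$ elements.
\end{proof}

We turn to complete intersections. The next proposition makes both modules have finite length while keeping the difference between the dimensions.

\begin{prop}\label{cut}
Let $C=k[y_1,\dots,y_b]$ and $n\geq 3$, and let $S$ and $R$ be as in Lemma \ref{koszul}, with all $a_{ij}\in(\uy)C$. Let $X$ be an $R$-module that is annihilated by a power of $\fn=(\ux,\uy)$, and assume $\Tor_1^R(C,X)=0$. Then there are a purely transcendental extension $k'$ of $k$, a quotient $(R',\fm)$ of $k'[\ux,\uy]_{(\ux,\uy)}$, and an $\fm$-primary ideal $I$ of $R'$, such that:
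\begin{enumerate}
\item $R'$ is a complete intersection domain of dimension $n-2$ and codimension $b+2$, with an isolated singularity.
\item $X'=X\otimes_kk'$ is an $R'$-module of finite length, and $\Tor_1^{R'}(R'/I,X')=0$.
\item $\cx_{R'}(R'/I)=2$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $q\geq 2$ with $\fn^qX=0$. Set
$$\fa=(\ux,y_1^q,\dots,y_b^q),\qquad \uh=f_1,f_2,y_1^q,\dots,y_b^q.$$
By Lemma \ref{change}(2) we have $\Tor_1^{S/(\uh)}(S/\fa,X)=0$. Apply Lemma \ref{generic} to the $b+2$ elements $\uh$ in the $n+b$ variables $\ux,\uy$, with the exponent $2q$. We obtain $k'$, $Q$ and $\uh'$, and we set $R'=Q/(\uh')$ and $I=\fa R'$. Each $h_i'$ lies in $\fn^2Q$, so (1) holds.

The map $S\to Q$ is flat and $X\otimes_SQ=X'$. Hence $\Tor_1^{Q/(\uh)}(Q/\fa Q,X')=0$. The $2q$th power of each variable lies in $\fa\fn^q$, and so
\begin{equation}\label{close}
h_i'-h_i\in\fa\fn^qQ\subseteq\fa\cdot\Ann_Q(X').
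\tag{\ref{cut}.1}
\end{equation}
Thus $R'/I=Q/\fa Q$ and $X'$ are $R'$-modules, and Lemma \ref{change}(1) gives (2).

By (\ref{close}) and Nakayama's lemma, $\fa Q$ is generated by $h_3',\dots,h_{b+2}',\ux$. These elements form a system of parameters of $Q$, so $\ux$ is a regular sequence of $Q_1=Q/(h_3',\dots,h_{b+2}')$. We have $R'=Q_1/(h_1',h_2')$ and $R'/I=Q_1/\ux Q_1$, and the regular sequence $h_1',h_2'$ lies in $\fn\,\ux\,Q_1$. In this situation Tate's construction \cite[Theorem 4]{Ta}, with $n$ variables of degree one and two of degree two, is a minimal free resolution of $R'/I$ over $R'$. The Poincar\'e series of $R'/I$ is therefore $(1+t)^n/(1-t^2)^2$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(1) Use Example \ref{four} with $n=d-2$. Each $f_i$ is linear in $\ux$ with relatively prime coefficients, so it is irreducible. Since $f_1$ and $f_2$ are not associates, they form a regular sequence. Hence $R$, localized at $(\ux,\uy)$, is a complete intersection of codimension two and dimension $n+2=d$. Let $M$ be the localization of $C=k[y_1,\dots,y_4]$, let $N=L$, and apply Theorem \ref{core}.

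(2) Use Example \ref{four} with $n=d+2$. By Theorem \ref{core}, Proposition \ref{cut} applies to $X=L$, with $b=4$. Take the ring $R'$ and the modules $M=R'/I$ and $N=X'$. If $N'$ is the Matlis dual of $N$, then $\Ext^1_{R'}(M,N')$ is the Matlis dual of $\Tor_1^{R'}(M,N)$, and so it is zero.

(3) Let $A$ be the algebra of Theorem \ref{ring} for $n=d+2$. Enlarge $C$ by one variable for each of the further generators of $A$, keeping the same $f_1$ and $f_2$. Then $A$ is a cyclic module over the enlarged ring $R$, and $\Tor_1^R(C,A)=0$ by Theorem \ref{ring}(3) and Lemma \ref{koszul}(1). Apply Proposition \ref{cut} to $X=A$. We have $X'=R'/J$ for an $\fm$-primary ideal $J$, and $(I\cap J)/IJ\cong\Tor_1^{R'}(R'/I,R'/J)=0$.
\end{proof}

The case $d=1$ can be compared directly with the theorem of Celikbas and Dao quoted in the introduction.

\begin{cor}\label{sharp}
There are a one-dimensional complete intersection domain $R$ and nonzero torsion $R$-modules $M$ and $N$, with $\cx_R(M)=2$, such that $\Ext^1_R(M,N)=0$ and $\Ext^2_R(M,N)\neq 0$.
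\end{cor}

\begin{proof}
Take the modules called $M$ and $N'$ in Theorem \ref{C}(2), with $d=1$. If the second $\Ext$ module also vanished, then $M$ would be torsion-free by \cite[4.13]{CD}.
\end{proof}

\begin{rmk}\label{HWrmk}
Let $(R,\fm)$ be a one-dimensional complete intersection domain, and let $\fa=(a,b)$ be an ideal that is not principal. The ideals $I=(aR:b)$ and $J=(bR:a)$ are $\fm$-primary, and $\Ext^1_R(\fa,\fa)=0$ if and only if $I\cap J=IJ$ \cite[Corollary 4.9]{HIW}. Suppose this equality holds, and write $\widehat R=Q/(h_1,\dots,h_{r-1})$ with $Q$ regular of dimension $r$. The preimages $I'$ and $J'$ of $I\widehat R$ and $J\widehat R$ then satisfy $I'\cap J'=I'J'+(\uh)$, so $\nu((I'\cap J')/I'J')<r$. Thus Conjecture \ref{conjTor} would have implied the Huneke--Wiegand conjecture for two-generated ideals over complete intersections.

Theorem \ref{C}(3) shows that the equality $I\cap J=IJ$ does occur over such rings. The pair that comes from $\fa$ has the further property that $J=(b/a)I$ is isomorphic to $I$. Our construction does not provide this, and we do not know whether such a pair exists.
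\end{rmk}

\end{document}
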